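\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\numberwithin{equation}{section}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\bone}{\mathds{1}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\La}{\Lambda}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{A short proof of the sampling theorem for\\ L\'evy-driven causal CARMA random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pham's theorem that a causal CARMA random field, observed on an equidistant lattice, is an ARMA random field. The proof uses the Cayley--Hamilton theorem, orthogonal projections and the uniqueness of Fourier coefficients. It needs neither a recursion for the state vector nor a Szeg\H{o}-type theorem. It works in every dimension, and it removes both the commutativity assumption and the spectral condition of the original result.
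\end{abstract}

\section{Introduction}

A causal continuous-time autoregressive moving average (CARMA) process has the form
\begin{equation*}
Y(t)=\int_{-\infty}^t b^\top\ee^{A(t-s)}c\,\dd L(s),\quad t\in\bbr,
\end{equation*}
where $L$ is a L\'evy process and $A$ is a stable $p\times p$ matrix. When $L$ has finite variance, the values of $Y$ at the integers satisfy an ARMA equation of order at most $(p,p-1)$. The usual derivation has two steps. An autoregressive filter turns the sampled process into a $(p-1)$-dependent one (Brockwell and Lindner \cite[Lemma~2.1]{BL}), and such a process is a moving average (Brockwell and Davis \cite[Proposition~3.2.1]{BD}).

Pham \cite{Pham} extended the model to several parameters by setting
\begin{equation}\label{field}
Y(t)=\int_{\{s\leq t\}} b^\top\ee^{A_1(t_1-s_1)}\cdots\ee^{A_d(t_d-s_d)}c\,\La(\dd s),\quad t\in\bbr^d,
\end{equation}
for a homogeneous L\'evy basis $\La$. That article culminates in the following sampling theorem \cite[Theorem~4.13]{Pham}. Let $d=2$, let $A_1$ and $A_2$ commute, and let the spectral density of the filtered field have an integrable logarithm. Then $(Y(t))_{t\in\bbz^2}$ is an ARMA random field whose autoregressive lags lie in $\{0,\dots,p\}^2$ and whose moving average lags lie lexicographically between $(0,0)$ and $(p-1,p-1)$. The noise is i.i.d.\ if $p=1$, if $b^\top$ is a left eigenvector of both matrices, or if $\La$ is Gaussian.

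The only proof known to us is the original one, which generalizes the two classical steps. The first step becomes a long induction for a four-term identity between state vectors, and it uses commutativity. The second rests on the planar Wold decomposition of Korezlioglu and Loubaton \cite{KL}, and it uses the spectral condition.

The purpose of this note is to avoid both. We apply the filter to the kernel in \eqref{field}, where it acts on each matrix exponential separately and leaves a compactly supported function. Consequently, among the lags at which the filtered field is correlated with $Y$, there is a lexicographically largest one. This single lag shows that the prediction errors of $Y$ are non-zero, which is what the spectral condition is otherwise needed for. It also shows where the moving average stops.

Two ingredients are borrowed. For $d=1$, the compact support of the filtered kernel is the exponential B-spline construction, which Unser, Tafti, Amini and Kirshner \cite[Section~III]{UTAK} use to sample CARMA processes. The Cayley--Hamilton theorem plays the same role here as in \cite{BL,Pham}. The argument that non-zero prediction errors form a basis is due to Helson and Lowdenslager \cite{HL}. It is the elementary part of their theory, and we give it in full. The largest-lag argument replaces the deeper part, namely their formula for the prediction variance. It can be viewed as a Hilbert space counterpart of the fact that a non-zero polynomial has positive Mahler measure \cite{Mahler}. For related bounds on the support of spectral factors under archimedean orders, see Lawton \cite{Lawton}.

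Section~\ref{prelim} fixes the model. Section~\ref{sampling} treats the filter (Proposition~\ref{filter}), the prediction errors (Proposition~\ref{basis}) and the sampling theorem (Theorem~\ref{main}), and then compares the result with \cite{Pham}. The Appendix verifies the existence of the model, so that no result of \cite{Pham} is used.

As to notation, $s\leq t$ is meant componentwise, $\|\cdot\|$ is the Euclidean norm (the operator norm for matrices), $\bi$ is the imaginary unit, and $C$ is a positive constant that may vary. Identities between random variables hold almost surely. Statement numbers in \cite{Pham} refer to the arXiv version.

\section{L\'evy bases and causal CARMA random fields}\label{prelim}

Let $\La$ be a homogeneous L\'evy basis on $\bbr^d$ with characteristics $(\beta,\sigma^2,\nu)$. Thus $\La$ is an independently scattered random measure, and $\La(B)$ is infinitely divisible with triplet $(\beta,\sigma^2,\nu)$ multiplied by the volume of $B$. We write $\La(w)=\int w(s)\,\La(\dd s)$ for the integral of Rajput and Rosi\'nski \cite{RR} and use its standard properties:
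\begin{itemize}
\item The integral is linear in $w$, and its law is unchanged when $w$ is translated.
\item Functions that are non-zero on pairwise disjoint sets have independent integrals.
\item If $\La$ is Gaussian, that is, if $\nu=0$, then all integrals are jointly Gaussian.
\item If $\La$ has a finite second moment, that is, if $\kappa_2:=\sigma^2+\int z^2\,\nu(\dd z)<\infty$, then for all $v,w\in L^1(\bbr^d)\cap L^2(\bbr^d)$ the integrals exist and
\begin{equation}\label{cov}
\cov[\La(v),\La(w)]=\kappa_2\int_{\bbr^d}v(s)w(s)\,\dd s.
\end{equation}
\end{itemize}

\begin{Definition}\label{model}
Let $b,c\in\bbr^p$, let $A_1,\dots,A_d\in\bbr^{p\times p}$ have all their eigenvalues in the open left half-plane, and assume $\int_{|z|>1}(\log|z|)^d\,\nu(\dd z)<\infty$. Put
\begin{equation*}
G_i(x)=\ee^{A_ix}\bone_{\{x\geq0\}},\qquad g(s)=b^\top G_1(s_1)\cdots G_d(s_d)c.
\end{equation*}
The field $Y(t)=\int g(t-s)\,\La(\dd s)$, $t\in\bbr^d$, is the \emph{GCARMA random field} of order $p$ with kernel $g$.
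\end{Definition}

The causal CARMA random fields of \cite{Pham} are the special case of companion matrices $A_i$ and $c=(0,\dots,0,1)^\top$. The condition on the eigenvalues gives an $\eta>0$ with
\begin{equation}\label{decay}
\|G_1(s_1)\cdots G_d(s_d)\|\leq C\ee^{-\eta\|s\|},\quad s\in\bbr^d.
\end{equation}
If $\kappa_2<\infty$, then $Y$ is therefore weakly stationary. Moreover, \eqref{cov}, \eqref{decay} and the inequality $\|s\|+\|s+t\|\geq(\|s\|+\|t\|)/2$ yield
\begin{equation}\label{summable}
|\cov[Y(t),Y(0)]|\leq C\ee^{-\eta\|t\|/2},\quad t\in\bbr^d.
\end{equation}

\section{Sampling on an equidistant lattice}\label{sampling}

We sample on $\bbz^d$. Other mesh sizes are covered by rescaling the matrices $A_i$ and the basis $\La$.

\subsection{The autoregressive filter}

Define real coefficients by
\begin{equation*}
\det(I_p-z\ee^{A_i})=\sum_{j=0}^p\phi_{i,j}z^j,\qquad \phi_k=\phi_{1,k_1}\cdots\phi_{d,k_d},\quad k\in P:=\{0,\dots,p\}^d.
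\end{equation*}
Note that $\phi_{i,0}=1$, and hence $\phi_0=1$.

\begin{Proposition}\label{filter}
The function $h(s):=\sum_{k\in P}\phi_k\,g(s-k)$ vanishes outside $[0,p)^d$ and agrees with $g$ on $[0,1)^d$. The filtered field satisfies
\begin{equation}\label{U}
U_t:=\sum_{k\in P}\phi_kY(t-k)=\int_{\bbr^d}h(t-s)\,\La(\dd s),\quad t\in\bbz^d.
\end{equation}
\end{Proposition}

\begin{proof}
Since the $\phi_{i,j}$ are scalars, we have
\begin{equation*}
h(s)=b^\top H_1(s_1)\cdots H_d(s_d)c,\qquad H_i(x):=\sum_{j=0}^p\phi_{i,j}G_i(x-j).
\end{equation*}
For $x<1$ we have $H_i(x)=G_i(x)$, which is zero if $x<0$. For $x\geq p$,
\begin{equation*}
H_i(x)=\ee^{A_i(x-p)}\sum_{j=0}^p\phi_{i,j}(\ee^{A_i})^{p-j}=0
\end{equation*}
by the Cayley--Hamilton theorem for $\ee^{A_i}$. Equation~\eqref{U} follows from the linearity of the integral.
\end{proof}

\subsection{Lexicographic innovations}

For $s,t\in\bbz^d$ we write $s\prec t$ if $s\neq t$ and the first non-zero component of $t-s$ is positive. This \emph{lexicographic order} is total and translation invariant, and $s\leq t$ implies $s\preceq t$. A \emph{white noise} is a family of centered, uncorrelated random variables with a common variance.

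\begin{Definition}\label{innov}
Let $(X_t)_{t\in\bbz^d}$ be real, centered and weakly stationary. Let $\calh$ be the closed real linear span of all $X_s$ in $L^2$, and let $\calh_t$ be that of $\{X_s\colon s\prec t\}$. The \emph{innovation} $Z_t$ is $X_t$ minus its orthogonal projection onto $\calh_t$.
\end{Definition}

By stationarity, $X_s\mapsto X_{s+t}$ extends to a unitary operator $S_t$ on $\calh$. It maps $\calh_0$ onto $\calh_t$, so that $Z_t=S_tZ_0$. If $s\prec t$, then $Z_s\in\calh_t$ and $Z_t\perp\calh_t$. Hence $Z$ is a white noise, whose variance we denote by $\tau^2$.

\begin{Proposition}[cf.\ \cite{HL}]\label{basis}
If the autocovariance function $\gamma$ of $X$ is absolutely summable and $\tau^2>0$, then $(Z_t)_{t\in\bbz^d}$ is an orthogonal basis of $\calh$.
\end{Proposition}

\begin{proof}
Let $e_t(\omega)=\ee^{\bi\omega\cdot t}$ for $\omega\in[-\pi,\pi]^d$. The spectral density
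\begin{equation*}
f:=(2\pi)^{-d}\sum_{t\in\bbz^d}\gamma(t)\overline{e_t}=\lim_{N\to\infty}(2\pi N)^{-d}\,\bbe\Big|\sum_{t\in\{1,\dots,N\}^d}X_t\overline{e_t}\Big|^2
\end{equation*}
is non-negative and satisfies $\gamma(t)=\int e_tf\,\dd\omega$. Therefore $X_t\mapsto e_t\sqrt f$ extends to a real-linear map $J\colon\calh\to L^2([-\pi,\pi]^d;\mathbb{C})$ with
\begin{equation*}
\int Jx\,\overline{Jy}\,\dd\omega=\bbe[xy]\quad\text{and}\quad JS_tx=e_tJx,\qquad x,y\in\calh.
\end{equation*}
Put $u=JZ_0$. Then $\int e_t|u|^2\,\dd\omega=\bbe[Z_tZ_0]=\tau^2\bone_{\{t=0\}}$. An integrable function is determined by its Fourier coefficients, so $|u|^2=\tau^2/(2\pi)^d>0$ almost everywhere.

Now let $x\in\calh$ be orthogonal to every $Z_t$. The integrable function $(Jx)\overline u$ has Fourier coefficients $\int Jx\,\overline{e_tu}\,\dd\omega=\bbe[xZ_t]=0$, so it vanishes almost everywhere. Thus $Jx=0$, and hence $x=0$.
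\end{proof}

\subsection{The ARMA representation}

\begin{Theorem}\label{main}
Let $Y$ be a GCARMA random field of order $p$ on $\bbr^d$ such that $\La$ has a finite second moment and $\var[Y(0)]>0$. Put $r=(p-1,\dots,p-1)$ and $X_t=Y(t)-\bbe[Y(0)]$ for $t\in\bbz^d$. Then the innovations $Z$ of $X$ are a white noise with positive variance, and
\begin{equation}\label{ARMA}
\sum_{k\in P}\phi_kX_{t-k}=\sum_{0\preceq k\preceq r}\theta_kZ_{t-k},\quad t\in\bbz^d,
\end{equation}
with real, square-summable coefficients $\theta_k$ and $\phi_0=\theta_0=1$. The series converges in $L^2$, in any order of summation. The noise $Z$ is i.i.d.\ under each of the following conditions:
\begin{enumerate}
\item[(a)] $p=1$;
\item[(b)] $b^\top$ is a left eigenvector of every $A_i$;
\item[(c)] $\La$ is Gaussian.
\end{enumerate}
\end{Theorem}

\begin{proof}
The left-hand side of \eqref{ARMA} is $V_t:=U_t-\bbe[U_t]=S_tV_0$.

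\medskip\noindent\textbf{Step 1: the largest lag.}
Let $K=\{k\in\bbz^d\colon\bbe[V_0X_{-k}]\neq0\}$. By \eqref{cov} and \eqref{U},
\begin{equation*}
\bbe[V_0X_{-k}]=\kappa_2\int_{\bbr^d}h(s)g(s-k)\,\dd s.
\end{equation*}
The integrand vanishes unless $k_i\leq s_i<p$ for all $i$. Hence $k\leq r$ for every $k\in K$.

Since $\var[Y(0)]>0$, we have $\kappa_2>0$ and $g\not\equiv0$. On $[0,\infty)^d$ the kernel $g$ is the restriction of an entire function, so it cannot vanish almost everywhere on $[0,1)^d$, where it equals $h$. It follows that
\begin{equation*}
\sum_{k\in P}\phi_k\bbe[V_0X_{-k}]=\bbe[V_0^2]=\kappa_2\int_{\bbr^d}h(s)^2\,\dd s>0,
\end{equation*}
and $K$ is not empty. Maximizing one coordinate after another, we find a lexicographically largest element $m$ of $K$, and $m\preceq r$. By its maximality,
\begin{equation}\label{key}
V_0\perp\calh_{-m},\qquad\text{whereas}\qquad V_0\not\perp X_{-m}.
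\end{equation}
Thus $X_{-m}\notin\calh_{-m}$, which means that $\tau^2>0$.

\medskip\noindent\textbf{Step 2: the expansion.}
By \eqref{summable} and Proposition~\ref{basis}, we have the orthogonal expansion
\begin{equation*}
V_0=\sum_{k\in\bbz^d}\theta_kZ_{-k},\qquad\theta_k=\bbe[V_0Z_{-k}]/\tau^2.
\end{equation*}
If $k\succ m$, and in particular if $k\succ r$, then $Z_{-k}\in\calh_{-m}$, so $\theta_k=0$ by \eqref{key}. If $k\preceq0$, then $Z_{-k}\perp\calh_0$. As both $V_0-X_0$ and $X_0-Z_0$ belong to $\calh_0$, in this case $\theta_k=\bbe[Z_0Z_{-k}]/\tau^2=\bone_{\{k=0\}}$. Applying $S_t$ gives \eqref{ARMA}.

\medskip\noindent\textbf{Step 3: independence.}
In case (a), Equation~\eqref{ARMA} says that $Z_t=U_t-\bbe[U_t]$. By Proposition~\ref{filter}, the $U_t$ are integrals of translates of $h$ over the disjoint cubes $t-[0,1)^d$, so they are i.i.d.

In case (b), write $b^\top A_i=\lambda_ib^\top$, where each $\lambda_i$ is real and negative. Then $g(s)=(b^\top c)\,\ee^{\lambda\cdot s}\bone_{\{s\geq0\}}$, so $Y$ is also a GCARMA random field of order $1$. The innovations are defined in terms of $Y$ alone, and (a) applies.

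In case (c), the $Z_t$ lie in the Gaussian space $\calh$. Being a white noise, they are i.i.d.
\end{proof}

\begin{Remark}[Comparison with the original theorem]~
\begin{enumerate}
\item For $d=2$, Theorem~\ref{main} contains \cite[Theorem~4.13]{Pham}. Our $\phi_k$ are the coefficients $d_k$ of that article, so $U$ is the field whose spectral density is assumed there to have an integrable logarithm. That assumption entails $0<\var[U_0]<\infty$, and in particular $\int h^2\,\dd s>0$. The L\'evy measure of $U_0$ has second moment $\int h^2\,\dd s\int z^2\,\nu(\dd z)$, and an infinitely divisible law has finite variance only if this moment is finite \cite[Theorem~25.3]{Sato}. Hence $\kappa_2<\infty$. Finally, $\var[U_0]>0$ forces $\var[Y(0)]>0$.

\item We follow the usual conventions for ARMA equations. The equation is written for the centered field, as in \cite[Definition~3.1.2]{BD}. This is implicit in \cite{Pham}, where the noise is also a prediction error with mean zero. The index sets in \eqref{ARMA} bound the lags that may occur, and coefficients other than $\phi_0$ and $\theta_0$ may vanish. Although \cite[Definition~4.9]{Pham} speaks of non-zero coefficients, this is also the sense in which the theorem is proved there.

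\item Two companion matrices commute only if they are equal. Among CARMA random fields, the original theorem therefore covers only those with $A_1=A_2$. Theorem~\ref{main} covers all non-constant ones whose L\'evy basis has finite variance.
\end{enumerate}
\end{Remark}

\appendix
\section{Appendix}

When $\kappa_2<\infty$, the existence of $Y$ is immediate from \eqref{decay}. For completeness we treat the general case of Definition~\ref{model}. The statement is \cite[Theorem~3.5]{Pham}, where the integrability part is taken from a criterion of D.~Berger. We claim no novelty for it.

\begin{Proposition}
Let $G(s)=G_1(s_1)\cdots G_d(s_d)$. Every entry of $G(t-\cdot)$ is integrable with respect to $\La$, and
\begin{equation*}
\mathfrak{D}G=I_p\delta_0\quad\text{for}\quad\mathfrak{D}=(I_p\partial_d-A_d)\cdots(I_p\partial_1-A_1).
\end{equation*}
In other words, $Y$ exists and is a mild solution of the system $Y=b^\top\xi$, $\mathfrak{D}\xi=c\,\dot L$, where $\dot L$ is the noise given by $\La$.
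\end{Proposition}

\begin{proof}
By \cite[Theorem~2.7]{RR}, a measurable function $w$ is integrable with respect to $\La$ if the three functions
\begin{equation*}
\beta w+\int zw\big(\bone_{\{|zw|\leq1\}}-\bone_{\{|z|\leq1\}}\big)\,\nu(\dd z),\qquad\sigma^2w^2,\qquad\int(1\wedge|zw|^2)\,\nu(\dd z)
\end{equation*}
belong to $L^1(\bbr^d)$. By \eqref{decay} and scaling, it suffices to check this when $|w(s)|\leq\ee^{-\eta\|s\|}$. The terms $\beta w$ and $\sigma^2w^2$ are then integrable. For $|z|\leq1$, the two $\nu$-integrands equal $0$ and $z^2w^2$. For $|z|>1$, both are at most $1\wedge|zw|$ in modulus, and splitting the integral at $\|s\|=\eta^{-1}\log|z|$ gives
\begin{equation*}
\int_{\bbr^d}\big(1\wedge|z|\ee^{-\eta\|s\|}\big)\,\dd s\leq C(1+\log|z|)^d.
\end{equation*}
The right-hand side is $\nu$-integrable over $\{|z|>1\}$, which proves the first claim.

Each $G_i$ solves $G_i'=A_iG_i$ away from the origin, where it jumps by $I_p$. Hence $(I_p\partial_i-A_i)G_i=I_p\delta_0$ as distributions on $\bbr$. Applying this for $i=1,\dots,d$ in turn replaces each factor of $G$, from left to right, by $I_p\delta_0(s_i)$.
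\end{proof}

\end{document}
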